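\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Unbounded bunching of saddle connections\\ away from torus covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

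\begin{abstract}
A translation surface has \emph{unbounded bunching} if balls of radius $1$ in $\R^2$ can hold arbitrarily many periods of its saddle connections. Branched covers of tori never have this property. We show that they are the only exceptions in genus two and three, in all hyperelliptic components, and, in any stratum, outside a finite union of proper subvarieties. On every surface whose orbit is dense in a component of its stratum, the periods even contain arbitrarily long arithmetic progressions with arbitrarily small difference.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a \emph{translation surface} of genus $g\ge 2$, that is, a compact Riemann surface together with a nonzero holomorphic $1$-form $\omega$. A \emph{saddle connection} is a straight segment that joins two zeros of $\omega$, possibly equal, and meets no zero in between. Its \emph{period} is the integral of $\omega$ along it, regarded as a vector in $\R^2$. We write $\Lambda(X)$ for the set of these periods, so that $\Lambda(\gamma X)=\gamma\Lambda(X)$ for $\gamma\in GL_2^+(\R)$.

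\begin{defn}
The surface $X$ has \emph{unbounded bunching} if the number of points of $\Lambda(X)$ in a ball of radius $1$ is unbounded as the ball varies. It has \emph{fine bunching} if the same is true of balls of radius $\epsilon$, for each $\epsilon>0$.
\end{defn}

Dozier \cite{dozier} introduced the first notion and showed that one surface, the golden L, has it. There is an obvious obstruction. Call $X$ a \emph{torus cover} if its absolute periods lie in a lattice, or equivalently if it is a translation cover of a flat torus, with arbitrary branching. Then $\Lambda(X)$ lies in finitely many cosets of that lattice, and bunching is bounded.

\begin{question}\label{q:main}
Does every translation surface that is not a torus cover have unbounded bunching?
\end{question}

By \cite{emm, filip}, the closure $\cM$ of $GL_2^+(\R)\cdot X$ in its stratum is a subvariety, linear in period coordinates. Its \emph{rank} is half the dimension of the image of its tangent space in absolute cohomology. This is an integer between $1$ and $g$, and we also call it the rank of $X$.

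\begin{thm}\label{thm:main}
Suppose that $X$ has genus $2$ or $3$, or lies in a hyperelliptic component of a stratum, or has rank $1$ or $g$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ has unbounded bunching;
\item $X$ has fine bunching;
\item $X$ is not a torus cover.
\end{enumerate}
In each stratum, these three conditions are therefore equivalent for all surfaces outside a finite union of orbit closures, each of positive codimension.
\end{thm}

No Diophantine condition is imposed on the surface. The theorem combines two results with different proofs.

\begin{thm}\label{thm:high}
Let $X$ be as in Theorem \ref{thm:main}, with rank at least $2$. For all $K$ and $\epsilon>0$, the set $\Lambda(X)$ contains a $K$-term arithmetic progression whose difference is nonzero and shorter than $\epsilon$.
\end{thm}

\begin{thm}\label{thm:one}
Every surface of rank $1$ that is not a torus cover has fine bunching.
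\end{thm}

The main difficulty is that these surfaces need not have any affine symmetries. Nor is it enough to find a surface near $\gamma X$ with a bunch of periods, because $\gamma^{-1}$ pulls the bunch apart. For Theorem \ref{thm:high} we show that a slit torus in $X$ forces long progressions whose difference is a fixed multiple of any given primitive vector of its lattice. This holds however long the slit is and whatever its direction. A torus of small area has a short lattice vector in every coordinate system, so the distortion by $\gamma$ does no harm. For Theorem \ref{thm:one} we replace the Veech group by multi-twists that return the surface close to itself.

\paragraph{Relation to prior work.}
Masur \cite{masur90} bounded the number of periods in a ball of radius $R$ about the origin by a constant times $R^2$, so on average a unit ball holds boundedly many. Wu \cite{wu} found arbitrarily close pairs of periods on non-arithmetic Veech surfaces. Leli\`evre conjectured that on the golden L, arbitrarily short segments contain arbitrarily many periods (see \cite{dozier}), and Bashan \cite{bashan} obtained three. Theorem \ref{thm:high} gives Leli\`evre's property for every surface to which it applies.

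The closest earlier result is Dozier's, which uses two parabolic elements of the Veech group and arithmetic in a quadratic field. Section \ref{sec:one} keeps his plan of twisting about one direction, and then lining up the resulting periods by twisting about another, using Kronecker's theorem. Twisting saddle connections across cylinders is also the method of \cite{wu}, and the tori of cylinder twists that we use come from \cite{sw, wright}. Saddle connections that avoid a slit are counted in \cite{amps}. The equidistribution of modular inverses in Lemma \ref{lem:inverses} is of a well-known kind (see the survey \cite{shp}); we prove the version we need.

\paragraph{What is left open.}
We do not answer Question \ref{q:main} for surfaces of rank strictly between $1$ and $g$ in non-hyperelliptic components of genus at least $4$. These lie in finitely many proper subvarieties of each stratum. In rank $1$ we produce approximate progressions, not exact ones.

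\section{Proof of Theorem \ref{thm:high}}
\label{sec:high}

A \emph{slit torus} in $X$ is a subsurface bounded by two saddle connections, with no zeros in its interior, that is isomorphic to a flat torus $\R^2/\cL$ cut open along an embedded segment. The two saddle connections are the two sides of the cut. They are homologous, so a slit torus persists on nearby surfaces, and its area varies continuously.

The theorem will come from the following two propositions.

\begin{prop}\label{prop:slit}
Suppose that $X$ contains a slit torus with lattice $\cL$, and let $u\in\cL$ be primitive. For every $K$, the set $\Lambda(X)$ contains a $K$-term arithmetic progression with difference $K!\,u$.
\end{prop}

For a stratum $\cQ$ of quadratic differentials, write $\widetilde\cQ$ for the locus of holonomy double covers.

\begin{prop}\label{prop:exist}
Each of the following loci, in genus at least $2$, contains surfaces with a slit torus that occupies an arbitrarily small fraction of the area:
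\begin{enumerate}[(a)]
\item any connected component of a stratum;
\item any locus $\widetilde\cQ$ with $\cQ$ of genus zero;
\item the Prym loci $\widetilde\cQ(2^2,-1^4)$, $\widetilde\cQ(2,1,-1^3)$, $\widetilde\cQ(4,-1^4)$ and $\widetilde\cQ(3,-1^3)$.
\end{enumerate}
\end{prop}

We write $v\wedge w$ for the determinant of two vectors, and put $k_i:=i\cdot K!$ for $1\le i\le K$.

\begin{proof}[Proof of Proposition \ref{prop:slit}]
After a linear change of coordinates, $\cL=\Z^2$ and the slit is the image of the segment from $0$ to a vector $\sigma$. We use the following criterion:
\begin{equation}\label{eq:crit}
w,\ell\in\Z^2,\quad w\wedge\ell=1,\quad 0<w\wedge\sigma<1\qquad\Longrightarrow\qquad \ell-\sigma\in\Lambda(X).
\end{equation}
Indeed, the function $z\mapsto w\wedge z$ maps all lifts of the slit into $\Z+[0,w\wedge\sigma]$, and maps the open segment from $\sigma$ to $\ell$ into $(w\wedge\sigma,1)$. So that segment avoids the slit and projects to a saddle connection. Since $\Lambda(X)=-\Lambda(X)$, we may replace $u$ by $-u$ when convenient.

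\medskip\noindent\emph{The slit has rational slope.}
Write $\sigma=sp$ with $p$ primitive and $s>0$. Then $s<1$, because the slit is embedded. Choose $p'\in\Z^2$ with $p'\wedge p=1$, and write $u=Ap+qp'$, where we may assume $q\ge0$. Applying \eqref{eq:crit} to $w=p'+ap$ and $\ell=p+yw$, with $a,y\in\Z$, shows that
\[
p-\sigma+xp+yp'\in\Lambda(X)\qquad\text{whenever $y$ divides $x$.}
\]
The positive integers $1+k_iq$ are pairwise coprime, since a prime dividing two of them would divide $K!\,q$. So there is an $x$ such that $1+k_iq$ divides $x+k_iA$ for every $i$. Then $p-\sigma+xp+p'+k_iu\in\Lambda(X)$ for every $i$.

\medskip\noindent\emph{The slit has irrational slope.}
We may assume $u\wedge\sigma>0$. By Dirichlet's theorem there is a sequence of primitive vectors $p$ with $|p|\to\infty$ and $|p|\,|p\wedge\sigma|$ bounded. Choose their signs so that $q:=u\wedge p\ge0$. Since $u$ and $\sigma$ are independent, $q\to\infty$, and for some constant $C$ we have
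\begin{equation}\label{eq:dir}
q\,|p\wedge\sigma|\le C.
\end{equation}
Put $P:=k_1\cdots k_K$ and $Q:=Pq$. Choose $p'\in\Z^2$ with $p'\wedge p=1$ and write $u=Ap+qp'$. Then $\gcd(A,q)=1$. Changing $p'$ changes $A$ by an arbitrary multiple of $q$, so we may assume $\gcd(A,Q)=1$.

The idea is to look for the progression along the line $\R u+jp$. Fix $0<\delta<1/2$, independent of $p$, with
\[
\delta PC<\tfrac12\,u\wedge\sigma,\qquad 3\delta P\,(u\wedge\sigma)<\tfrac12 .
\]
By Lemma \ref{lem:inverses} below, when $q$ is large there are integers $j,\beta_1,\dots,\beta_K$ with
\[
0<j<\delta Q,\qquad \delta Q<\beta_i<2\delta Q,\qquad \beta_i(j+k_iA)\equiv1\pmod Q.
\]
Define
\[
\ell_i:=jp+k_iu=(j+k_iA)p+k_iq\,p',\qquad w_i:=\frac{\beta_i\ell_i-p}{k_iq}.
\]
The congruence shows that $w_i\in\Z^2$, and $w_i\wedge\ell_i=(\ell_i\wedge p)/(k_iq)=1$. Moreover
\[
w_i\wedge\sigma=\frac{\beta_i}{q}\Big(u\wedge\sigma+\frac{j}{k_i}\,p\wedge\sigma\Big)-\frac{p\wedge\sigma}{k_iq}.
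\]
By \eqref{eq:dir}, the bracket lies between $\frac12\,u\wedge\sigma$ and $\frac32\,u\wedge\sigma$. So the first term lies between $\frac12\delta P\,(u\wedge\sigma)$ and $\frac12$, while the second tends to $0$. For large $q$, criterion \eqref{eq:crit} gives $jp-\sigma+k_iu\in\Lambda(X)$ for every $i$.
\end{proof}

\begin{lemma}\label{lem:inverses}
Fix $K$. Let $A$ be coprime to $Q$, and let a bar denote the inverse modulo $Q$. Consider the points
\[
\tfrac1Q\big(j,\ \overline{j+k_1A},\ \dots,\ \overline{j+k_KA}\,\big)\in(\R/\Z)^{K+1},
\]
where $j$ runs over the residues modulo $Q$ for which all the inverses exist. These points equidistribute as $Q\to\infty$, uniformly in $A$.
\end{lemma}

\begin{proof}
Substitute $j=Ax$, and call $x$ \emph{allowed} if every $x+k_i$ is invertible. Modulo a prime power $p^n$, the proportion of allowed residues is at least $1/(K+1)$. (If $p\le K$, then all $k_i\equiv0$ modulo $p$.)

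We apply Weyl's criterion with a fixed nonzero $(h_0,\dots,h_K)\in\Z^{K+1}$. By the Chinese remainder theorem, the Weyl average is a product, over the prime powers $p^n$ exactly dividing $Q$, of the averages of $\exp(2\pi i f(x)/p^n)$ over allowed $x$ modulo $p^n$. Here
\[
f(x)=b_0x+\sum_{i=1}^K\frac{b_i}{x+k_i},
\]
and each $b_i$ is $h_i$ times a $p$-adic unit. Each factor has modulus at most $1$, and the largest prime power dividing $Q$ tends to infinity. So it is enough to show that a single factor tends to $0$ as $p^n\to\infty$, uniformly in the units.

If $n=1$ and $p$ is large, then $f$ is a nonconstant rational function modulo $p$ with at most $K+1$ poles, all simple. Weil's bound for such functions \cite{bombieri} says that the sum is $O_K(\sqrt p)$, so the average is $O_K(p^{-1/2})$.

If $n\ge2$, put $m:=\lfloor n/2\rfloor$, so that $p^m\to\infty$. We have
\[
f(x+p^{n-m}z)\equiv f(x)+p^{n-m}zf'(x)\pmod{p^n}.
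\]
Summing over $z$ shows that only those $x$ with $f'(x)\equiv0\pmod{p^m}$ contribute. They are roots modulo $p^m$ of
\[
F(x):=b_0\prod_{i}(x+k_i)^2-\sum_{i\ge1}b_i\prod_{l\ne i}(x+k_l)^2 .
\]
The coefficient of $x^{2K}$ is $b_0$, and $F(-k_i)=-b_i\prod_{l\ne i}(k_l-k_i)^2$. So the largest $p$-adic absolute value of a coefficient of $F$ is at least some $c>0$ depending only on $K$ and the $h_i$.

Over $\overline{\Q}_p$, write $F$ as a constant times at most $2K$ factors $\alpha x-\alpha'$ with $\max(|\alpha|_p,|\alpha'|_p)=1$. By Gauss's lemma the constant has absolute value at least $c$. If $x\in\Z_p$ and $|F(x)|_p\le p^{-m}$, then some factor has absolute value at most $\eta:=(cp^m)^{-1/2K}$. Once $\eta<1$, this forces $|\alpha|_p=1$ and confines $x$ to a set of diameter at most $\eta$. So the roots make up a proportion at most $2K\eta$ of all residues, and this tends to $0$.
\end{proof}

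\begin{proof}[Proof of Proposition \ref{prop:exist}]
We can shrink the area of a slit torus at will, by applying to it a linear map that fixes the period of the slit. In (a) this is a continuous deformation within the stratum. In (b) and (c) the constructions below allow a torus of any area. So in each case it is enough to produce one slit torus.

\medskip
(a) Every component contains a surface made of a single horizontal cylinder \cite{zorich}. Each horizontal saddle connection, or \emph{edge}, occurs once on its top and once on its bottom. We read both boundaries cyclically from left to right. Say that a set $B$ of edges \emph{follows} an edge $e$ if $B$ consists of the first $|B|$ edges after $e$ on both boundaries, is nonempty, and omits some edge other than $e$.

We claim that some edge is followed by no set. (A statement of this kind appears, in terms of Rauzy classes, in \cite{kz}.) Suppose not, and choose $B$ following $e$ with $|B|$ minimal. Let $a$ and $b$ be the successors of $e$ on the top and on the bottom. They lie in $B$, and they are different, since otherwise the endpoint of $e$ would be a regular point. Let $B'$ follow $a$. Since $|B'|\ge|B|$, reading the top gives $b\in B'$. On the bottom $e$ comes just before $b$, so $e\in B'$. On the top $e$ comes just before $a$, so $B'$ contains every edge except $a$. This is a contradiction.

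Let $e$ be followed by no set. Cut the cylinder into a parallelogram whose top and bottom both begin with $e$. Number the remaining edges $\alpha$ by their positions $t(\alpha)$ on the top and $b(\alpha)$ on the bottom, and add the vector $\big(0,\,s(b(\alpha)-t(\alpha))\big)$ to the period of $\alpha$, for small $s>0$. These vectors sum to zero. By the choice of $e$, their proper partial sums point strictly upward along the top and strictly downward along the bottom. The new polygon therefore contains the old parallelogram, with one region added above it and one below. Two diagonals separate the parallelogram from these regions, and they bound a slit torus.

\medskip
(b) Let $\cQ=\cQ(d_1,\dots,d_n,-1^m)$ with all $d_i\ge1$. This stratum is connected, and we have $n\ge1$ and $m\ge5$. Take a quadratic differential on the sphere with real coefficients and real singularities, having a point $z$ of order $d_1-2$, zeros of orders $d_2,\dots,d_n$, and $m-2$ further simple poles. Place one of these poles next to $z$ on the real line. The interval between the two is a straight segment. Its preimage in the double cover is a segment $I$ that the involution reverses.

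Cut along $I$ and glue in a torus slit along a segment with the same period. The rotation of the torus by $\pi$ about the midpoint of its slit extends the involution. In the quotient, the order of $z$ goes up by $2$, the pole at the other end of the interval becomes a regular point, and the torus contributes three poles. So the new surface lies in $\widetilde\cQ$.

\medskip
(c) These four loci are connected \cite{lanneau}. Start from a flat torus with the involution $z\mapsto-z$. Cut it along a segment $I$ and along $-I$, and glue in two slit tori exchanged by the involution. We obtain a surface in
\begin{itemize}
\item $\widetilde\cQ(2^2,-1^4)$, if $I$ is short and far from the fixed points;
\item $\widetilde\cQ(2,1,-1^3)$, if $I$ is short and has one endpoint at a fixed point;
\item $\widetilde\cQ(4,-1^4)$, if $I$ runs once around a closed geodesic that misses the fixed points.
\end{itemize}
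For the last locus, glue cyclically a slit torus, a cylinder whose circumference is the slit, and a second copy of the slit torus. The result has one zero, of cone angle $10\pi$. The involution that exchanges the two tori fixes this zero, two points in the cylinder, and the midpoint of the edge shared by the tori. So the surface lies in $\widetilde\cQ(3,-1^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We use three classification results.
\begin{itemize}
\item An orbit closure of rank $g$ is a component of a stratum or a component of its hyperelliptic locus \cite[Theorem 1.1]{mw}. So it is one of the loci (a) or (b).
\item An orbit closure of rank $2$ in genus $3$ is one of the loci (c), or consists of unramified double covers of surfaces of genus $2$ \cite[\S1.1]{an}.
\item An orbit closure of rank $r\ge2$ in a hyperelliptic component consists of covers of surfaces of genus $r$, branched only over their zeros \cite[Main Theorem 2]{apisa}.
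\end{itemize}
In the covering cases $X\to X'$, the zeros of $X$ are exactly the preimages of the zeros of $X'$, so $\Lambda(X)=\Lambda(X')$. Passing to a cover does not change the rank, so the rank of $X'$ equals its genus. We may therefore assume that the orbit closure of $X$ is one of the loci in Proposition \ref{prop:exist}.

Having a slit torus of small relative area is an open and $GL_2^+(\R)$-invariant condition. Hence $X$ itself contains slit tori of arbitrarily small area $a$. By Minkowski's theorem, the lattice of such a torus has a primitive vector $u$ with $|u|\le2\sqrt a$. Choose $a$ with $2K!\sqrt a<\epsilon$ and apply Proposition \ref{prop:slit}.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}
\label{sec:one}

Let $\cM$ be the orbit closure of $X$, of rank $1$. We begin by putting $X$ in a convenient position.

On every surface in $\cM$, a direction that contains a cylinder is a union of cylinders and saddle connections \cite[Theorem 1.5]{wright}. Choose a smooth point of $\cM$ at which any two parallel saddle connections stay parallel on nearby surfaces of $\cM$. This excludes only countably many nowhere dense sets. Choose two cylinder directions on that surface \cite{masur86}. Both cylinder decompositions persist on a neighborhood in $\cM$, and the orbit of $X$ meets this neighborhood. Fine bunching and being a torus cover are $GL_2^+(\R)$-invariant properties. So we may assume that $X$ is a smooth point of $\cM$, that it is horizontally and vertically periodic, and that both decompositions persist near $X$ in $\cM$.

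We use the following notation.

\begin{itemize}
\item The horizontal cylinders $A_i$ have circumferences $a_i$, and the vertical cylinders $B_j$ have circumferences $b_j$. We scale so that $b_1=1$. The cores of $A_i$ and $B_j$ cross $M_{ij}$ times.

\item $\cU$ is a small neighborhood of $X$, in period coordinates, in the set of surfaces of $\cM$ with the same absolute periods as $X$. On $Y\in\cU$ the two decompositions are still horizontal and vertical, with the same $a_i$, $b_j$ and $M_{ij}$. The vectors of moduli (height divided by circumference) of the $A_i$ and of the $B_j$ are $\mu(Y)$ and $\nu(Y)$.

\item Define linear functionals
\[
t(e):=\sum_iM_{i1}a_ie_i,\qquad t'(e'):=\frac1{a_1}\sum_jM_{1j}b_je'_j .
\]
Then $t(\mu(Y))=t'(\nu(Y))=1$.

\item For a real vector $x$, let $E(x)$ be the smallest rational subspace containing $x$, and let $E(x)_\Z$ be its lattice of integer points. The points of $E(x)$ are the vectors $\chi x$, where a $\Q$-linear map $\chi\colon\R\to\R$ is applied to each coordinate. The rational points are those obtained from maps $\R\to\Q$. A rational functional on $E(x)$ is determined by its value at $x$. By Kronecker's theorem, each ray $\{Tx:T\ge T_0\}$ is dense in $E(x)/E(x)_\Z$.

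\item Put $H(Y):=t\big(E(\mu(Y))_\Z\big)$, a nonzero subgroup of $\R$, and
\[
U^s:=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad L^s:=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
\end{itemize}

Let $Y\in\cU$ and $\mu=\mu(Y)$. Write $Y^e$ for the surface obtained by shearing each $A_i$ by $e_i$ full turns. This adds the class $\sum_i e_ia_i\langle\,\cdot\,,A_i\rangle$ to $\Re\omega$. Up to isomorphism $Y^e$ depends only on $e$ modulo integer vectors, and $Y^{s\mu}=U^sY$. So Kronecker's theorem gives $Y^e\in\cM$ for all $e\in E(\mu)$.

Since the rank is $1$, the absolute part of the added class is then a combination of $\Re\omega$ and $\Im\omega$. Evaluating it on the cores of $A_1$ and $B_1$ gives
\begin{equation}\label{eq:rank}
\sum_ie_ia_i\langle\,\cdot\,,A_i\rangle=t(e)\Im\omega\quad\text{on }H_1(Y;\Z),\qquad e\in E(\mu).
\end{equation}
Now let $n\in E(\mu)_\Z$ and $e:=n-t(n)\mu$, so that $t(e)=0$. If $e$ is small, then
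\begin{equation}\label{eq:twist}
U^{-t(n)}Y=Y^e\in\cU,\qquad \mu(Y^e)=\mu(Y),\qquad \nu(Y^e)=\nu(Y)+\Phi e .
\end{equation}
Here $\Phi$ is a matrix independent of $Y$, because the width of each $B_j$ is the real part of a fixed relative period. By Kronecker's theorem there are such $n$ with $t(n)\to\infty$ and $e\to0$. The same statements hold for vertical twists, with $L$, $t'$ and a matrix $\Psi$ in place of $U$, $t$ and $\Phi$, and with $\mu$ and $\nu$ exchanged.

The first proposition below produces approximate progressions, and the second makes their difference small.

\begin{prop}\label{prop:approx}
Let $Y\in\cU$ and $u\in H(Y)\times(\Z\setminus\{0\})$. For all $K$ and $\epsilon>0$, there are a vector $v\in\R^2$ and distinct $v_1,\dots,v_K\in\Lambda(Y)$ with $|v_k-v-kK!\,u|<\epsilon$ for every $k$.
\end{prop}

\begin{prop}\label{prop:short}
Suppose that $X$ is not a torus cover, and let $c>0$. There are $\gamma\in SL_2(\R)$ with $Y:=\gamma^{-1}X\in\cU$, and $u\in H(Y)\times(\Z\setminus\{0\})$, such that $|\gamma u|<c$.
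\end{prop}

For the first we need Khinchin's transference theorem, in the following form. \emph{For each $d$ there is a $c_d>0$ with this property. If $\Gamma$ is a lattice in a $d$-dimensional normed space and $\beta\notin\Gamma$, then some nonzero $h$ in the dual lattice satisfies}
\begin{equation}\label{eq:transfer}
\dist(h(\beta),\Z)\ \ge\ c_d\,\|h\|\,\dist(\beta,\Gamma).
\end{equation}
For Euclidean norms this is the main theorem of \cite{hastad}. The general case follows by John's ellipsoid theorem.

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Write $\mu=\mu(Y)$ and $E=E(\mu)$. We regard all functionals as functionals on $E$, and write $E_\Z^*$ for the lattice dual to $E_\Z$.

Fix a saddle connection that crosses $B_1$, with period $(x_0,\theta)$. Its twists about $B_1$ have periods $(x_0,\theta+\rho)$ for $\rho\in\Z$. There is an $\eta>0$ such that the cylinder and all these saddle connections persist on $Y^e$ whenever $e\in E$ and $|e|\le\eta$. On $Y^e$ their periods are
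\[
\big(x_0+(\kappa+\rho t)(e),\ \theta+\rho\big),
\]
where $\kappa$ is a linear functional with $\kappa(\mu)=\theta$. If $e=n-s\mu$ with $n\in E_\Z$, then $Y=U^sY^e$. Therefore
\begin{equation}\label{eq:family}
\big(x_0+(\kappa+\rho t)(n),\ \theta+\rho\big)\in\Lambda(Y)\qquad\text{if }\rho\in\Z,\ n\in E_\Z,\ \dist(n,\R\mu)\le\eta .
\end{equation}

Write $K!\,u=(t(n^*),D)$, where $n^*\in E_\Z$ and $D$ is a nonzero multiple of $K!$. For a large integer $r$ and $1\le k\le K$, put
\[
r_k:=r+kD,\qquad y_k:=\theta+r_k,\qquad f_k:=\kappa+r_kt,\qquad \beta_k:=\frac{k}{r_k}\,n^*,
\]
\[
\cK_k:=\{e\in E:\ |e|\le\eta/2,\ |f_k(e)|\le\epsilon/2\}.
\]
Note that $f_k(\mu)=y_k$. Implied constants below are independent of $r$. It is enough to find, for arbitrarily large $r$, a real number $x$ and vectors $n_k\in E_\Z$ with
\begin{equation}\label{eq:goal}
n_k-\beta_k-x\mu/y_k\in\cK_k\qquad\text{for all }k.
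\end{equation}
Indeed, $\beta_k=O(1/r)$ and $f_k(\beta_k)=k\,t(n^*)+O(1/r)$. So for large $r$, \eqref{eq:family} applies to $n_k$ and $\rho=r_k$. It gives a period of height $y_k$ within $\epsilon$ of $(x_0+x,\theta+r)+kK!\,u$.

Suppose that \eqref{eq:goal} has no solution. Give $E^K$ the norm whose unit ball is
\[
\cK_1\times\dots\times\cK_K+[-T,T]\cdot(\mu/y_1,\dots,\mu/y_K).
\]
For every $T$, the point $\beta=(\beta_k)$ is at distance more than $1$ from $E_\Z^K$. For $h=(h_k)\in(E_\Z^*)^K$, put $\xi_k:=h_k(\mu)/y_k$. The dual norm is
\[
\|h\|=\sum_k\max_{\cK_k}|h_k|+T\Big|\sum_k\xi_k\Big| .
\]
The left side of \eqref{eq:transfer} is at most $1/2$, so the vectors $h$ that it provides lie in a finite set independent of $T$. Letting $T\to\infty$, we obtain a nonzero $h$ with $\sum_k\xi_k=0$ and
\begin{equation}\label{eq:dual}
c_d\sum_k\max_{\cK_k}|h_k|\ \le\ \dist\Big(\sum_kh_k(\beta_k),\Z\Big)\ \le\ \frac12,\qquad d=K\dim E .
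\end{equation}

For large $r$ we have $\epsilon\mu/(2y_k)\in\cK_k$, so
\begin{equation}\label{eq:xi}
\epsilon|\xi_k|/2\le\max_{\cK_k}|h_k|=O(1).
\end{equation}
If $e\in E$ and $|e|\le1$, then $e-f_k(e)\mu/y_k$ is a bounded vector in $\ker f_k$, so $h_k$ is bounded on it. This says that $h_k=\xi_kf_k+O(1)$, and hence that $h_k=\xi_kr_kt+O(1)$.

By Lemma \ref{lem:relations} below, for suitable arbitrarily large $r$ these conditions force $\xi_kt\in E_\Z^*$ for every $k$. Then
\[
h_k(\beta_k)=k\,\xi_kt(n^*)+O(1/r)\in\Z+O(1/r),
\]
so the middle term of \eqref{eq:dual} is $O(1/r)$. On the other hand, some $h_k$ is nonzero, and so $\xi_k\ne0$. Then $\xi_kt$ is a nonzero element of the lattice $E_\Z^*$, so $|\xi_k|$ is bounded below independently of $r$. For large $r$ this contradicts \eqref{eq:dual} and \eqref{eq:xi}.
\end{proof}

\begin{lemma}\label{lem:relations}
In the notation of the preceding proof, for every $C$ there are arbitrarily large integers $r$ with the following property. If $h_1,\dots,h_K\in E_\Z^*$ and $\xi_k=h_k(\mu)/(\theta+r_k)$ satisfy
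\[
\sum_k\xi_k=0,\qquad|\xi_k|\le C,\qquad|h_k-\xi_kr_kt|\le C,
\]
then $\xi_kt\in E_\Z^*$ for every $k$.
\end{lemma}

\begin{proof}
We first show that the $\xi_k$ lie in a finite set independent of $r$. The polynomial
\[
P(z):=\sum_kh_k(\mu)\prod_{j\ne k}(z+\theta+jD)
\]
vanishes at $z=r$. Its coefficients $P_i$ lie in the finitely generated group $G\subset\R$ spanned by the numbers $h(\mu)\theta^l$, with $h\in E_\Z^*$ and $0\le l<K$. Since $|h_k|=O(r)$, their coordinates in a fixed basis of $G$ are $O(r)$.

Write $P(z)=(z-r)P^*(z)$, so that $P_i=P^*_{i-1}-rP^*_i$. Solving from the top degree downward shows that $P_i^*\in G$. Solving from degree zero upward, by $P_i^*=(P_{i-1}^*-P_i)/r$, shows that their coordinates are $O(1)$. So there are finitely many possibilities for $P^*$. Setting $z=-\theta-kD$ gives
\[
\xi_k\prod_{j\ne k}\big((j-k)D\big)=-P^*(-\theta-kD),
\]
which proves the finiteness.

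Call $\xi\in\R$ \emph{recurrent} if, for infinitely many integers $\rho$, there is an $h\in E_\Z^*$ with $h(\mu)=\xi(\theta+\rho)$ and $|h-\xi\rho t|\le C$. By the finiteness, all the $\xi_k$ are recurrent once $r$ is large. If $\xi$ is recurrent, two values of $\rho$ give rational functionals $h',h''$ with $h'(\mu)=\xi\theta$ and $h''(\mu)=\xi$. A rational functional is determined by its value at $\mu$, so $h=h'+\rho h''$ for every such $\rho$. Letting $|\rho|\to\infty$ gives $h''=\xi t$.

If $0$ is the only recurrent number, we are done. Otherwise, since $\xi t$ is rational for every recurrent $\xi$, all recurrent numbers are rational multiples of a single one. Their pairs $(h',h'')$ are then rational multiples of one primitive vector $(H',H'')\in E_\Z^*\times E_\Z^*$. Hence
\[
h_k=q_k(H'+r_kH''),\qquad\xi_kt=q_kH'',\qquad q_k\in\Q,\qquad\sum_kq_k=0 .
\]

By primitivity, a given prime divides $H'+rH''$ for at most one residue class of $r$. Choose $r$ large so that no prime factor of $D$ divides $H'+rH''$. Suppose that a prime $p$ divides the denominator of some $q_k$. Then it also divides the denominator of some $q_j$ with $j\ne k$, so it divides both $H'+r_kH''$ and $H'+r_jH''$. By primitivity it does not divide $H''$. Hence it divides $(k-j)D$, and so it divides $D$, which is a multiple of $K!$. But then $p$ divides $H'+rH''$, a contradiction. So all the $q_k$ are integers.
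\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
Suppose that the conclusion fails for some $c$. Call $\gamma\in SL_2(\R)$ \emph{admissible} if $\gamma^{-1}X\in\cU$ and $|\gamma(1,0)|>1/c$. In that case the line $\gamma(\R\times\{1\})$ passes within distance less than $c$ of the origin. So $H(\gamma^{-1}X)$ cannot be dense in $\R$, and it is therefore cyclic.

A long vertical twist, as in \eqref{eq:twist}, gives an admissible $\gamma_0$. Fix $s\in\R$ with $|\gamma_0(-s,1)|<c$. Let $Y_0:=\gamma_0^{-1}X$, with moduli $\mu$ and $\nu$, and write $H(Y_0)=\alpha_0\Z$ with $\alpha_0>0$. We will twist twice more, choosing
\begin{align*}
n&\in E(\mu)_\Z, & m&:=t(n), & e&:=n-m\mu, & \nu_1&:=\nu+\Phi e,\\
n'&\in E(\nu_1)_\Z, & m'&:=t'(n'), & e'&:=n'-m'\nu_1, & \gamma&:=\gamma_0U^mL^{m'} .
\end{align*}
When $e$ and $e'$ are small, $Y:=\gamma^{-1}X$ lies in $\cU$ and has $\mu(Y)=\mu+\Psi e'$. The idea is that $U^m$ and $L^{m'}$ will preserve a fixed lattice, apart from an error of about $s/m^2$ in $m'$. Conjugation by $U^m$ magnifies this error into a horizontal shear by $-s$.

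\medskip\noindent\emph{Step 1. There is a positive multiple $\tau$ of $\alpha_0$, independent of $n$ and $n'$, such that $\tau\in H(Y)$ whenever $e$ and $e'$ are small and $m'$ is large in terms of $m$.}

For a vector $x$, put
\[
\Theta(x):=\sum_ix_i\otimes M_{i1}a_i\ \in\ \R\otimes_\Q\R .
\]
For $\Q$-linear $\pi\colon\R\to\Q$ we have $t(\pi x)=(\pi\otimes\mathrm{id})\Theta(x)$. So if $Y'\in\cU$ and $H(Y')=\alpha\Z$, then $\Theta(\mu(Y'))$ has the form $z\otimes\alpha$. Since $t(\mu(Y'))=1$, we have $z=\alpha^{-1}$.

When $m'$ is large, the matrices $\gamma$ obtained from $n'$ and from $2n'$ are both admissible. Hence, for some $\alpha_1$ and $\alpha_2$,
\[
\Theta(\mu+l\Psi e')=\alpha_l^{-1}\otimes\alpha_l\qquad(l=0,1,2).
\]
These three tensors are in arithmetic progression, so $\alpha_0^{-1}\otimes\alpha_0+\alpha_2^{-1}\otimes\alpha_2$ has rank one. This forces $\alpha_2/\alpha_0\in\Q$, so the three tensors are equal. In particular $\Theta(\mu(Y))=\alpha_0^{-1}\otimes\alpha_0$.

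The entries of $\mu(Y)=\mu+\Psi e'$ are polynomials in the integer vectors $n$ and $n'$, with fixed real coefficients. So they lie in a fixed finitely generated subgroup of $\R$. Choose $\pi$ to be integer-valued on this subgroup, with $\pi(\alpha_0^{-1})$ a positive integer. Then $\pi\mu(Y)\in E(\mu(Y))_\Z$, and $\tau:=\pi(\alpha_0^{-1})\alpha_0=t(\pi\mu(Y))$ lies in $H(Y)$.

\medskip\noindent\emph{Step 2. There is a $\Q$-linear map $\chi_0\colon\R\to\R$ with $F_0:=\chi_0(\tau)/\tau-t'(\chi_0\nu)\ne0$.}

Otherwise, using the maps with rational values, we get $t'(E(\nu)_\Z)\subset\tau^{-1}\Q$. Choose $n\in E(\mu)_\Z$ and $n'\in E(\nu)_\Z$ with positive entries. Then $t(n)t'(n')$ is rational. By \eqref{eq:rank} and its vertical version,
\[
\sum_iM_{ij}n_ia_i=t(n)\,b_j,\qquad\sum_jM_{ij}n'_jb_j=t'(n')\,a_i .
\]
So $(a_i)$ is a positive eigenvector, with rational eigenvalue, of the nonnegative integer matrix $M\operatorname{diag}(n')M^{T}\operatorname{diag}(n)$. This matrix is irreducible because the surface is connected. By the Perron--Frobenius theorem the eigenspace is a line, which must be rational. So the $a_i$ are commensurable, and then so are the $b_j$.

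Now \eqref{eq:rank} shows that the imaginary parts of the absolute periods lie in a cyclic group. Its vertical version shows the same for the real parts. Thus $Y_0$, and with it $X$, is a torus cover, contrary to hypothesis.

\medskip\noindent\emph{Step 3. Choice of the twists.}

Take a sequence of vectors $n$ with $m\to\infty$ and $e\to0$. After multiplying them by the integer $\tau/\alpha_0$, we have $m\in\tau\Z$. The vector $\nu_1-\nu=\Phi(n-t(n)\mu)$ is a fixed real matrix applied to the integer vector $n$. So $\chi_0\nu_1=\chi_0\nu+Sn$ for a fixed real matrix $S$, and
\[
F_n:=\chi_0(\tau)/\tau-t'(\chi_0\nu_1)=F_0-m\,t'(S\mu)-t'(Se).
\]
Either $F_n\to F_0$ or $|F_n|\to\infty$. In both cases $|F_n|$ is eventually bounded below. The $\Q$-linear map $\chi:=s\chi_0/(m^2F_n)$ then satisfies
\begin{equation}\label{eq:chi}
\chi\nu_1=O(1/m),\qquad\chi(\tau)/\tau-t'(\chi\nu_1)=s/m^2 .
\end{equation}

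Apply Kronecker's theorem to the vector $(\nu_1,\tau)$. It gives arbitrarily large $T$, and integer points $(n',j)$ of $E\big((\nu_1,\tau)\big)$, with
\[
\big|T(\nu_1,\tau)-(n',j)-(\chi\nu_1,\chi(\tau))\big|<m^{-3}.
\]
In particular $n'\in E(\nu_1)_\Z$. Applying $t'$ to the first component gives $m'=T-t'(\chi\nu_1)+O(m^{-3})$. The second component gives $T=(j+\chi(\tau))/\tau+O(m^{-3})$. By \eqref{eq:chi},
\[
m'=j/\tau+\delta,\qquad\delta=s/m^2+O(m^{-3}),\qquad e'=O(1/m).
\]
Taking $m$ large, and then $T$ large, we have $j>0$, and $\tau\in H(Y)$ by Step 1. Therefore
\[
u:=L^{-j/\tau}U^{-m}(0,1)=\big(-m,\ 1+jm/\tau\big)\ \in\ H(Y)\times(\Z\setminus\{0\}).
\]
Finally, as $m\to\infty$,
\[
\gamma u=\gamma_0U^mL^{\delta}U^{-m}(0,1)=\gamma_0\big(-m^2\delta,\ 1-m\delta\big)\longrightarrow\gamma_0(-s,1).
\]
So $|\gamma u|<c$ for large $m$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
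Given $K$ and $\epsilon$, Proposition \ref{prop:short} provides $\gamma$, $Y$ and $u$ with $K\cdot K!\,|\gamma u|<\epsilon/2$. Apply Proposition \ref{prop:approx} to $Y$ and $u$, with tolerance $\epsilon/(2\|\gamma\|)$. The vectors $\gamma v_1,\dots,\gamma v_K$ are distinct points of $\Lambda(X)$, and they all lie within $\epsilon$ of $\gamma v$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Clearly (ii) implies (i). If $X$ is a torus cover, then the periods of all saddle connections from one given zero to another lie in a single coset of a lattice. A unit ball contains boundedly many points of a finite union of such cosets, so (i) implies (iii). That (iii) implies (ii) follows from Theorem \ref{thm:one} in rank $1$, and from Theorem \ref{thm:high} in higher rank.

For the last assertion, Eskin, Filip and Wright \cite[Theorem 1.5]{efw} proved that a stratum contains only finitely many orbit closures of rank at least $2$. Those of rank less than $g$ have positive codimension, and every surface outside their union has rank $1$ or $g$.
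\end{proof}

\end{document}
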